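# Exact stability indices of the turbulent regime in models E and F with hydrodynamic fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models E and F of critical dynamics, advected by a stochastic Navier–Stokes velocity field, are studied by the renormalization group. The stability of their turbulent fixed point, at which $z=2/3$, has been known only to one loop. We express all ten stability indices of this point, to all orders, through two indices of ordinary turbulent diffusion. An inequality valid for any incompressible flow then controls the sign of the one that involves the scalar fields. For thermal velocity fluctuations, where no stable fixed point of the full model had been found, we exhibit one and give all its indices at one loop.

## 1. Introduction

The $\lambda$ transition of $^4$He is a continuous transition with a complex order parameter, and its statics is that of the XY model. Its relaxation time grows with the correlation length as $\xi^z$. The exponent $z$ is not fixed by statics, because it depends on the slow modes that couple to the order parameter. Coupling to one conserved density gives model F, whose symmetric limit is model E [1–3]. The asymmetry is relevant when the specific-heat index $\alpha$ is positive. This is the case near four dimensions, whereas the measured value is $\alpha=-0.0127$ [4].

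Velocity fluctuations were added in [5–7], and the resulting theories are called $\mathrm E_{\rm h}$ and $\mathrm F_{\rm h}$. Dančo, Hnatič, Komarova, Lučivjanský and Nalimov [8] analyzed the one-loop renormalization group (RG) equations of $\mathrm F_{\rm h}$ numerically. For Kolmogorov forcing they found an infrared (IR) stable point with $z=2/3$, and left open whether higher loops destroy its stability. For thermal forcing they found no stable point. A compressible Gaussian flow was treated later [9]. To our knowledge, the stability analysis has not been taken beyond one loop. The corresponding passive-scalar point of model A was studied in [10], and model E without detailed balance in [11].

Our main result is the spectrum (15) of the turbulent point, valid to all orders. We also bound the only index in it that is neither explicit nor purely hydrodynamic, and we find the missing stable point of the thermal regime.

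## 2. Dynamics of Model F in a Fluctuating Fluid

At criticality, the action of model $\mathrm F_{\rm h}$ is $\mathcal S_{\rm nc}+\mathcal S_{\rm c}+\mathcal S_{\rm v}$, with

$$\mathcal S_{\rm nc}=2N_0\psi^{\dagger\prime}\psi'+\big\{\psi^{\dagger\prime}[-\nabla_t\psi+\Gamma_0\partial^2\psi-U_0|\psi|^2\psi-G_0m\psi]+{\rm H.c.}\big\},\tag{1}$$

$$\mathcal S_{\rm c}=\chi_0D_0(\partial m')^2+m'\big[-\nabla_tm+D_0\partial^2m+\partial_i(K_0\psi^\dagger\partial_i\psi+\bar K_0\psi\,\partial_i\psi^\dagger)\big],\tag{2}$$

$$\mathcal S_{\rm v}=\tfrac12v'D^vv'+v'[-\nabla_tv+\nu_0\partial^2v].\tag{3}$$

Here $\nabla_t=\partial_t+v_i\partial_i$ and $\partial_iv_i=0$. Primes mark response fields, a bar denotes complex conjugation, and integrations are implied. The transverse force correlator is $D^v=g_{04}\nu_0^3k^{4-d-\delta}$, cut off below $k=1/L$, and $d=4-\varepsilon$. In three dimensions, Kolmogorov forcing has $\delta=4$ and thermal forcing has $\delta=-1$.

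The parameters $\Gamma,U,G,K$ are complex. With this freedom the model is multiplicatively renormalizable [7, 8], and we use minimal subtraction. The ten real charges of [8] are $g_4$ and those defined by

$$\begin{gathered}\Gamma=\lambda(1+ib),\qquad D=\lambda u,\qquad \nu=\lambda u_1,\\ \hat U\equiv\frac{UN}{\lambda^2\mu^{\varepsilon}}=\frac{(1+ib)g_1}{3}-ig_7,\qquad \hat G\equiv\frac{G\sqrt\chi}{\lambda\mu^{\varepsilon/2}}=ig_3-(1+ib)g_2,\\ \hat K\equiv\frac{KN}{\lambda^2\sqrt\chi\,\mu^{\varepsilon/2}}=ig_5-ug_6 .\end{gathered}\tag{4}$$

A factor $1/8\pi^2$ per loop is absorbed in the charges. Rescaling the fields would set $N=\lambda$ and $\chi=1$.

Write $\beta_e=\mu\,de/d\mu$ and $\gamma_\lambda=-\mu\,d\ln\lambda/d\mu$ at fixed bare parameters, and define $\gamma_\nu$ likewise. Then $z=2-\gamma_\lambda^*$. The scalars do not act on the velocity and $D^v$ is not renormalized [12], so

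$$\beta_{g_4}=g_4[-\delta+3\gamma_\nu(g_4)],\qquad \beta_{u_1}=u_1(\gamma_\lambda-\gamma_\nu).\tag{5}$$

For small $\delta>0$ there is a fixed point with $\gamma_\nu^*=\delta/3$ exactly, and its index is $\omega_{\rm NS}=\delta+\dots$ [12, 13].

The thermal regime will require the complete one-loop flow, which is derived in the Appendix. Let a dot mean $-\mu\,d/d\mu$. In one-loop formulas, $U,G,K$ stand for $\lambda\hat U,\lambda\hat G,\lambda\hat K$. Then $\dot\nu=g_4\nu/8$ and

$$\begin{gathered}\dot\Gamma=F_\Gamma+f(\Gamma),\qquad \dot D=F_D+f(D),\qquad f(x)=\frac{3g_4\nu^2}{8(\nu+x)},\\ \dot U=(\varepsilon+\theta)U+F_U,\qquad \dot G=\tfrac12(\varepsilon+\eta)G+F_G,\\ \dot K=\Big[\frac{\varepsilon-\eta}{2}+\theta+\frac{f(D)-f(\Gamma)}{D-\Gamma}\Big]K+F_K,\end{gathered}\tag{6}$$

where

$$\begin{aligned}
F_\Gamma&=-h\,(i\,{\rm Im}K+\Gamma Q/\Sigma),\qquad F_G=-V\,{\rm Re}\,G/\lambda,\\
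F_D&=[\tfrac12\Pi(G)\,{\rm Im}K-{\rm Re}\,G\;{\rm Re}K]/\lambda,\\
F_K&=-\frac{KW}{\lambda}+\frac{i\,{\rm Im}K}{2\lambda}\Big(2\bar U-\frac{\bar GQ}{\Sigma}+\frac{\Gamma W}{\lambda}\Big),\\
F_U&=-\frac{VW}{\lambda}-\frac{(U-hK)(U-G\zeta)}{\Gamma}+2h\Big[U\,{\rm Re}\,\zeta-\frac GD{\rm Re}(K\zeta)\Big],\\
\theta&=\frac{|G|^2{\rm Re}\,\Sigma^{-1}-{\rm Re}\,\dot\Gamma}{\lambda}-2\,{\rm Re}(h\zeta),\qquad \eta=\frac{({\rm Im}K)^2}{2\lambda D}-\frac{F_D}{D}.
\end{aligned}\tag{7}$$

The abbreviations are

$$\begin{gathered}\Sigma=\Gamma+D,\qquad h=G/\Sigma,\qquad \zeta=(G+\bar K)/\Sigma,\qquad Q={\rm Re}K+\Gamma\zeta,\\ V=2U-h\bar K,\qquad W={\rm Re}(2U-\bar G\zeta),\qquad \Pi(x)={\rm Im}\,x-b\,{\rm Re}\,x.\end{gathered}\tag{8}$$

For model $\mathrm E_{\rm h}$ these expressions reproduce $\gamma_\lambda$, $\gamma_{g_5}$ and $\gamma_{g_1}$ of [6], with one exception. The $g_1$-independent term of $\beta_{g_1}$ is twice the one printed there.

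## 3. Scaling Regimes and Exact Structure of the RG Functions

A zero of the $\beta$ functions is IR stable if all eigenvalues $\omega$ of $\partial\beta_i/\partial e_j$ have positive real parts. We determine the structure of this matrix on two invariant surfaces. Everything in this section holds to all orders.

### The surface $U=G=K=0$

Put $w=\Gamma/\nu$ and $w_m=D/\nu$. We show that on this surface

$$\beta_w=B(g_4,w),\qquad \beta_{w_m}=B(g_4,w_m),\tag{9}$$

with a single function $B$. Order by order, $B$ is holomorphic for ${\rm Re}\,w>0$ and real for real $w$. We also show that, up to terms of second order in $(\hat U,\hat G,\hat K)$,

$$\begin{gathered}\beta_{\hat U}=(-\varepsilon+2\gamma_\lambda)\hat U,\qquad \beta_{\hat G}=(-\tfrac12\varepsilon+\gamma_\lambda)\hat G,\\ \beta_{\hat K}=\Big[-\frac\varepsilon2+2\gamma_\lambda-\gamma_\nu+\frac{B(g_4,w_m)-B(g_4,w)}{w_m-w}\Big]\hat K.\end{gathered}\tag{10}$$

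Two properties of the diagrams are used.

First, scalar propagators joined by advection vertices form *chains*, along which the species ($\psi$, $\psi^\dagger$ or $m$) does not change. A chain either consists of retarded propagators and has one past end and one future end, or contains one correlator and has two future ends. Closed chains vanish by causality.

Second, if an external scalar leg enters an advection vertex, transversality of $v$ factors out the momentum of that leg. The degree of divergence then drops by one. This observation is standard [10, 12].

*Step 1: zeroth order.* In $\langle\psi^{\dagger\prime}\psi\rangle$, $\langle m'm\rangle$, $\langle\psi^{\dagger\prime}\psi'\rangle$ and the advection vertex functions, both scalar legs yield a momentum factor. Hence the $\nabla_t$ terms need no counterterms, the fields can be left unrenormalized, and $N_0=N$.

The equal-time covariance $C$ of $m$ in a given flow obeys

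$$[\partial_t+v(x)\cdot\partial_x+v(y)\cdot\partial_y-D_0(\partial_x^2+\partial_y^2)]\,C=-2\chi_0D_0\,\partial^2\delta(x-y).$$

For every incompressible flow this is solved by $C=\chi_0\delta(x-y)$. Therefore $\chi_0=\chi$.

The self-energy of $\psi$ contains a single retarded chain. It is the self-energy of $m$ with $D$ replaced by $\Gamma$, and it does not involve $\bar\Gamma$. Time integrations give denominators $\Gamma k^2+\nu\sum_jk_j^2$, whose real parts are positive for ${\rm Re}\,\Gamma>0$. This proves (9).

*Step 2: no mixing at first order.* Consider a diagram with one vertex $U$, $G$ or $K$ (or a conjugate vertex) that has $n$ unprimed fields. Let the diagram have one primed external leg, $E$ unprimed external legs and $n_c$ scalar correlators. Its chains have $n+1$ future ends and $E+1$ past ends, so

$$E=n-2n_c.$$

Since $n\le3$, the cases $E=2$ and $E=3$ both force $n=E$ and $n_c=0$. By causality, the chain leaving the vertex ends on the primed external leg. The external legs therefore have exactly the species of the vertex. Thus $U$ renormalizes only $U$, and $G$ only $G$. Only $K$ and $\bar K$ could still mix.

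*Step 3: the vertices $U$ and $G$.* Their vertex functions are logarithmically divergent by power counting. By Step 2, every chain joins the vertex to an external leg. In a loop diagram some chain contains an advection vertex, so an external momentum factors out and there is no overall divergence. Thus $U_0=U$ and $G_0=G$ at this order. Together with (4) and Step 1, this gives the first line of (10).

*Step 4: the vertex $K$.* This vertex is renormalized. Since $m'$ enters all interactions through its gradient, the counterterm has the form of the $K$ term in (2).

To find its coefficient, set the momentum and frequency of the $\psi^\dagger$ leg to zero. That leg must then enter the $K$ vertex directly, and the $\bar K$ part vanishes. What remains is one chain with an insertion $K_0\partial^2$. Its diffusivity is $\Gamma_0$ before the insertion and $D_0$ after it.

Let $\mathcal R(x)=(\nabla_t-x\partial^2)^{-1}$ be the retarded resolvent in a given flow. With full external propagators attached, the vertex function equals

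$$K_0\big\langle\mathcal R(D_0)\,\partial^2\,\mathcal R(\Gamma_0)\big\rangle_v=\frac{K_0}{D_0-\Gamma_0}\big[\langle\mathcal R(D_0)\rangle_v-\langle\mathcal R(\Gamma_0)\rangle_v\big],\tag{11}$$

by the resolvent identity. The two averages on the right are the response functions of $m$ and $\psi$, which are finite in renormalized variables.

The ratio $(D_0-\Gamma_0)/(D-\Gamma)$ has the form "1 + poles". By Step 1 it is a divided difference of a holomorphic function, so it is regular at $D=\Gamma$. It is therefore the minimal renormalization constant of $K$:

$$\frac{K_0}{D_0-\Gamma_0}=\frac{K}{D-\Gamma}.\tag{12}$$

Differentiating (12) with $D-\Gamma=\nu(w_m-w)$, and using (4), gives the last formula of (10).

### The surface $u_1=0$

At fixed $g_4$ the velocity is proportional to $\nu$. For $u_1=0$ it therefore drops out of the $\beta$ functions of the eight scalar charges. Every fixed point of those eight charges, with dynamic exponent $z$, thus extends to a fixed point of $\mathrm F_{\rm h}$.

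By (5), the derivatives of $\beta_{g_4}$ and $\beta_{u_1}$ with respect to the scalar charges vanish at $u_1=0$, so the matrix is block triangular. The eight scalar indices are unchanged, and the two additional ones are

$$\{-\delta,\ 2-z\}\quad\text{for }g_4^*=0,\qquad \{\omega_{\rm NS},\ 2-z-\delta/3\}\quad\text{for }g_4^*\ne0.\tag{13}$$

## 4. Model $\mathrm F_{\rm h}$

### Turbulent regime

By (6), $B=\frac{g_4}{8}\big[w-\frac3{1+w}\big]+O(g_4^2)$. The bracket has exactly one zero with ${\rm Re}\,w>0$, namely $(\sqrt{13}-1)/2$, and this zero is simple. It therefore extends uniquely to a real series $w_*$ solving $B(g_4^*,w_*)=0$. This is the fixed point of an ordinary passive scalar, which determines the turbulent Prandtl number [14]. We call its index $\omega_{\rm P}=\partial_wB(g_4^*,w_*)$.

By (9), $w=w_m=w_*$. To all orders, then,

$$\hat U^*=\hat G^*=\hat K^*=0,\qquad b^*=0,\qquad u^*=1,\qquad z=2-\delta/3.\tag{14}$$

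Order the charges as $g_4$, then $(w,w_m)$, then $(\hat U,\hat G,\hat K)$. The stability matrix is block triangular, and its diagonal blocks are given by (5), (9) and (10). At the fixed point, $\gamma_\lambda^*=\gamma_\nu^*=\delta/3$ and the divided difference in (10) becomes $\omega_{\rm P}$. **The complete spectrum, to all orders, is**

$$\boxed{\begin{array}{c|c|c}\text{charges}&\text{index}&\text{multiplicity}\\\hline g_4&\omega_{\rm NS}&1\\ b,\ u,\ u_1&\omega_{\rm P}&3\\ g_2,\ g_3&\delta/3-\varepsilon/2&2\\ g_1,\ g_7&2\delta/3-\varepsilon&2\\ g_5,\ g_6&\omega_{\rm P}+\delta/3-\varepsilon/2&2\end{array}}\tag{15}$$

Consequently, the point is IR stable if and only if $\delta>3\varepsilon/2$ and the ordinary passive-scalar regime is stable, that is, $\omega_{\rm NS}>0$ and $\omega_{\rm P}>0$. For $\varepsilon=1$ and $\delta=4$ the distinct indices are

$$\{\omega_{\rm P},\ \tfrac53,\ \tfrac56,\ \omega_{\rm NS},\ \omega_{\rm P}+\tfrac56\}.\tag{16}$$

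At one loop, $\omega_{\rm NS}=\delta$ and $\omega_{\rm P}=(13-\sqrt{13})\delta/18$. With these values, (16) reproduces the numerical list $\{2.087,\,1.666,\,0.833,\,4,\,2.921\}$ of [8]. The second and third entries of that list are therefore exact, and so is the difference between the last and the first.

### The sign of $\omega_{\rm P}$

The one-loop value shows that $\omega_{\rm P}>0$ for small $\delta$. At finite $\delta$ its sign can be controlled without an expansion. We use the cell problem of homogenization theory, which also underlies the Stieltjes representation of the eddy diffusivity [15].

Take any smooth, statistically stationary, incompressible flow with period $L$, zero spatial mean and finite mean energy. Let $\langle\cdot\rangle$ denote the average over space and over the ensemble. With respect to it, $\nabla_t$ is antisymmetric. Let $\vartheta_\pm$ be the stationary zero-mean solutions of

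$$(\pm\nabla_t-D_0\partial^2)\vartheta_\pm=\mp v_1.$$

They exist because diffusion damps zero-mean periodic fields exponentially. The eddy diffusivity is $D_{\rm eff}=D_0-\langle v_1\vartheta_+\rangle$.

The two operators are adjoint, so $\langle v_1\vartheta_-\rangle=-\langle v_1\vartheta_+\rangle$. Multiplying each equation by its own solution then gives

$$\langle|\partial\vartheta_+|^2\rangle=\langle|\partial\vartheta_-|^2\rangle=D_{\rm eff}/D_0-1.$$

Next, differentiate the equation for $\vartheta_+$ with respect to $D_0$ and pair the result with $\vartheta_-$. This gives $\partial D_{\rm eff}/\partial D_0=1+\langle\partial\vartheta_-\cdot\partial\vartheta_+\rangle$. The Cauchy–Schwarz inequality now yields

$$\Big|\frac{\partial\ln D_{\rm eff}}{\partial\ln D_0}\Big|\le1\qquad\text{for every }L.\tag{17}$$

The RG equation gives $D_{\rm eff}=\nu(L)\,\Phi\big(g_4(L),w_m(L)\big)$, with running parameters taken at $\mu=1/L$ and $\Phi=w_m+O(g_4)$. At finite $\delta$ we make two assumptions:

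1. The fixed point exists and is reached from at least one bare value $D_0>0$. This value may be fine-tuned, so stability is not being assumed.
2. The charge $w_m$ is a regular coordinate there, meaning that $\Phi$ and $\partial\Phi/\partial w_m$ are finite and nonzero.

Among the running parameters, only $w_m(L)$ depends on $D_0$. Its derivative $X=\partial w_m(L)/\partial D_0$ obeys $L\,dX/dL=-(\partial_wB)X$. Along the trajectory in assumption 1, the left side of (17) therefore behaves as $L^{-\omega_{\rm P}+o(1)}$. Since it is bounded,

$$\omega_{\rm P}\ge0.\tag{18}$$

Under these assumptions none of the nine scalar indices is negative at $\varepsilon=1$, $\delta=4$. The six that belong to the critical nonlinearities are at least $5/6$. The argument does not exclude the marginal value $\omega_{\rm P}=0$.

### Thermal regime

By (13), it suffices to find a point with $z<2$ that is stable in all eight scalar charges. Advection breaks detailed balance, so the three directions that violate it must be included. Set $u_1=0$ and write

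$$G=\Gamma c+ig,\qquad K=Dc+ig+\kappa,\qquad U=\Gamma(\varrho+c^2)+i(gc+s).\tag{19}$$

Here $\kappa$ is complex and $c,g,\varrho,s$ are real. Detailed balance means $\kappa=s=0$. On that invariant surface, (6) reduces to the equations of model F [2, 3]:

$$\begin{gathered}\dot\varrho=\varrho(\varepsilon-5\varrho),\qquad \dot c=\tfrac12c(\varepsilon-4\varrho-c^2),\qquad \dot g=\tfrac12g(\varepsilon-c^2),\\ \dot\Gamma=-G^2/\Sigma,\qquad \dot D=g^2/2\lambda-Dc^2.\end{gathered}\tag{20}$$

Their known asymmetric fixed point has $\varrho=c^2=\varepsilon/5$, with static indices $\varepsilon$ and $\varepsilon/5$. At this point $g$, $\Gamma$ and $D$ all grow at the rate $\gamma_\lambda^*=2\varepsilon/5$.

One-loop indices are proportional to $\varepsilon$, so we calculate with $\varepsilon=5$ and $c=D=1$. The remaining fixed-point conditions are $g^2=6\lambda$ and $G^2=-2\Gamma\Sigma$. Their solution is

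$$\lambda=\frac t3,\qquad g=\sqrt{2t},\qquad b=-\frac{g}{1+t},\qquad t^3=3t+4.\tag{21}$$

The cubic has one real root, $t=2.195823$. It gives $\Gamma=0.731941-0.479962i$, $g=2.095626$ and $h=0.152391+0.975094i$.

Linearizing (20) in the variables $({\rm Re}\,\Gamma/D,\ {\rm Im}\,\Gamma/D,\ \ln(g/D))$ gives the stability matrix

$$\omega_\parallel=\begin{pmatrix}0.2324&-1.6530&0.3048\\3.6202&3.2324&-2.2411\\-4.0987&0&6\end{pmatrix}.$$

Its characteristic polynomial is $\omega^3-9.465\,\omega^2+28.77\,\omega-29.27$.

For the transverse directions, let $\Delta$ denote the variation linear in $(\kappa,s)$, and put $\mathcal E=\Delta F_G-\Delta F_\Gamma$. Substituting (19) into (6) and removing the common growth rate gives

$$\begin{aligned}\dot\kappa&=\Delta F_K-\Delta F_D-K\Delta(\eta-\theta)-{\rm Re}\,\mathcal E/\lambda-i\,\Pi(\mathcal E),\\ \dot s&=3s+\Pi(\Delta F_U-2\Delta F_\Gamma)-g\Delta(\eta-\theta)-g\,{\rm Re}\,\mathcal E/\lambda-\Pi(\mathcal E).\end{aligned}\tag{22}$$

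The variations of (7) at the point (21) are as follows.

| | $\kappa=1$ | $\kappa=i$ | $s=1$ |
|---|---|---|---|
| $\Delta F_\Gamma$ | $-0.3794-0.5968i$ | $0.8079+0.0114i$ | $0$ |
| $\Delta F_D$ | $-1$ | $1.4316$ | $0$ |
| $\Delta F_G$ | $0.1524+0.9751i$ | $0.9751-0.1524i$ | $-2i$ |
| $\Delta F_K$ | $-4.4516-0.2588i$ | $0.8489-0.4470i$ | $2.8631$ |
| $\Delta F_U$ | $2.4817+8.1813i$ | $8.1744-2.5460i$ | $-10i$ |
| $\Delta(\eta-\theta)$ | $0.3553$ | $3.6263$ | $0$ |

In the variables $({\rm Re}\,\kappa,\ {\rm Im}\,\kappa,\ s)$, the stability matrix is therefore

$$\omega_\perp=\begin{pmatrix}4.5335&4.4374&-2.8631\\2.9240&7.9922&-2\\-7.3120&6.2920&5\end{pmatrix}.$$

Its characteristic polynomial is $\omega^3-17.526\,\omega^2+77.53\,\omega-18.23$, with roots $0.249$, $7.46$ and $9.82$.

Restoring $\varepsilon$ and the charges (4), we obtain the fixed point

$$\begin{gathered}g_1^*=\tfrac65\varepsilon,\qquad g_2^*=g_6^*=-\sqrt{\varepsilon/5},\qquad g_3^*=g_5^*=\sqrt{18\varepsilon/(5t)},\qquad g_7^*=g_2^*g_3^*,\\ u^*=3/t=1.366,\qquad b^*=-0.656,\qquad g_4^*=u_1^*=0,\qquad z=2-\tfrac25\varepsilon.\end{gathered}\tag{23}$$

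Its ten indices are

$$-\delta\quad\text{and}\quad\varepsilon\times\{0.050,\ 0.2,\ 0.4,\ 0.489\pm0.129i,\ 0.914,\ 1,\ 1.49,\ 1.96\}.\tag{24}$$

All of them have positive real parts for $\delta<0<\varepsilon$. **Model $\mathrm F_{\rm h}$ thus has an IR stable fixed point in the thermal regime already at one loop, and detailed balance is restored there.** By (13), its counterpart with $g_4^*\neq0$ is stable at this order for $0<\delta<6\varepsilon/5$.

## 5. Model $\mathrm E_{\rm h}$

Model $\mathrm E_{\rm h}$ is the case $b=g_2=g_6=g_7=0$. The spectrum of its turbulent point is (15) with those four charges deleted.

At the dynamical fixed point of model E, $z=d/2$ exactly [2, 3]. For $\delta>0$, its $u_1$ index (13) is then $\varepsilon/2-\delta/3$. This is exactly the opposite of the $g_3$ index in (15). The line $\delta=3\varepsilon/2$, found at one loop in [6], therefore receives no corrections as a boundary of either regime.

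For $\delta<0$, both indices (13) are positive at the dynamical point and at the weak-scaling point, and the other indices do not depend on the velocity. Thermal velocity fluctuations therefore cannot select between these two points at any order.

At the dynamical point, linearizing (6) in $(\kappa,s)$ gives the indices $3\varepsilon/2$ and $(79\pm\sqrt{5569})\varepsilon/80$. These are the values $1.5\varepsilon$, $1.92\varepsilon$ and $0.055\varepsilon$ reported in [8], which checks (7) away from detailed balance. The negative index $-0.1\varepsilon$ reported there belongs to $c$ in (20). It describes the growth of $c$ towards its value at (23).

At one loop, attraction to the turbulent regime is not merely local. Put $G=ig$, $K=ig\Theta$ and $\sigma=\lambda/\Sigma$. Equations (6) and (7) give $F_G=0$ and

$$F_\Gamma=\frac{g^2}{\Sigma}[\Theta+\sigma^2(1-\Theta)],\qquad F_D=\frac{g^2\Theta}{2\lambda},\qquad \eta=-\frac{g^2\Theta(1-\Theta)}{2\lambda D},$$

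$$\frac{\dot\Theta}{\Theta}=(1-\Theta)\frac{g^2}{2\lambda}\Big[\frac{3+3\sigma-2\sigma^2}{\Sigma}+\frac\Theta D\Big]-f(\lambda)\Big[\frac1\lambda+\frac1{\nu+D}\Big].$$

The interval $0<\Theta\le1$ is invariant, and it contains the physical initial value $\Theta=1$. On this interval $\eta\le0$, so the growth rate of $|g|/\nu$ is at most $\varepsilon/2-g_4/8$. For $g_4>0$ this bound tends to $\varepsilon/2-\delta/3$. Hence $g/\nu\to0$ when $\delta>3\varepsilon/2>0$.

The flows of $w$ and $w_m$ differ from the passive ones by terms lying between $0$ and $(g/\nu)^2/w$. Both variables therefore stay bounded away from zero and converge to $w_*$. It follows that $(g_3,g_5,g_4,u,u_1)$ approach their turbulent values from all physical initial data. The charge $g_1$ does not enter these equations, and for it we claim only local stability.

## 6. Conclusions

Higher loops cannot make the critical nonlinearities of models E and F destabilize turbulent diffusion for $\delta>3\varepsilon/2$. Four of the ten indices are explicit to all orders, and five more are fixed by the single index $\omega_{\rm P}$. That index is positive for small $\delta$, and it is nonnegative at finite $\delta$ under the two assumptions stated before (18). In the thermal regime, model $\mathrm F_{\rm h}$ has the stable one-loop fixed point (23).

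The remaining index $\omega_{\rm NS}$ belongs to the Navier–Stokes problem alone. A recent five-loop calculation at $d\to\infty$ suggests that its perturbative branch may not continue to $\delta=4$ [16]. We do not settle that question, and our statements at $\delta=4$ presuppose the Kolmogorov regime of the fluid. As usual, $z$ is the scaling dimension of frequency and does not include sweeping effects [13].

Two further questions remain open. One is the behavior of $\mathrm F_{\rm h}$ for $6\varepsilon/5<\delta<3\varepsilon/2$, where neither of the points found here is stable. The other is the thermal regime of real helium. The point (23) is controlled for small $\varepsilon$, where $\alpha>0$. For $\alpha<0$ it is expected to give way to a fixed point of model E, and by (13) the choice between those points does not involve the velocity.

## Appendix: One-Loop Calculation

The velocity terms of (6) follow from Section 3 and the known one-loop passive-scalar function $f$ [6, 10]. It remains to treat $v=0$.

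Set $N=\lambda$ and $\chi=1$, and add a mass term $-r\psi$ to the equation for $\psi$. Split the fields as $\psi=\Psi+\varphi$ and $m=M+n$, and put $R=r+GM$. The linearized fluctuations obey

$$\partial_t\varphi=\Gamma\partial^2\varphi-(R+2U|\Psi|^2)\varphi-U\Psi^2\varphi^\dagger-G\Psi n+\text{noise},$$

$$\partial_tn=D\partial^2n+\partial_i(K\Psi^\dagger\partial_i\varphi+K\varphi^\dagger\partial_i\Psi+{\rm c.c.})+\text{noise}.$$

At one loop, the equation for $\Psi$ gains the term $-U(2\Psi\langle|\varphi|^2\rangle+\Psi^\dagger\langle\varphi^2\rangle)-G\langle n\varphi\rangle$. The equation for $M$ gains $\partial_iJ_i$, where $J_i=K\langle\varphi^\dagger\partial_i\varphi\rangle+{\rm c.c.}$

The RG functions are the coefficients of $k^{-4}$ in these equal-time averages. With $y=k\cdot p/k^2$, the required angular averages are $y^2\to p^2/4k^2$ and $yk_i\to p_i/4$.

*Functions $F_\Gamma$ and $F_G$.* For a small background $\Psi\propto e^{ipx-i\Omega t}$,

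$$X(k,p)\equiv\frac{\langle\varphi_{k+p}\bar n_k\rangle}{\Psi_p}=-\frac{G+[\bar Kk^2+(\bar K-K)k\cdot p]/[(k+p)^2+{\rm Re}R/\lambda]}{\Gamma(k+p)^2+Dk^2+R-i\Omega}.$$

Expanding at large $k$ and averaging $y^2$ gives

$$-\Sigma k^2X=\Sigma\zeta-2Qy+\frac{p^2}{k^2}\Big(i\,{\rm Im}K+\frac{\Gamma Q}{\Sigma}-\Gamma\zeta\Big)-\frac{\bar K\,{\rm Re}R/\lambda+\zeta(R-i\Omega)}{k^2}+\dots$$

The coefficient of $\partial_t\Psi$ thus receives the correction $h\zeta$. Dividing the equation by that coefficient gives $F_\Gamma$. Together with $\langle|\varphi_k|^2\rangle=(k^2+{\rm Re}R/\lambda)^{-1}$, it also gives the shift $-V\,{\rm Re}R/\lambda$ of $R$. The part of this shift proportional to $M$ is $F_GM$.

*Function $F_U$.* Take a constant real background $\Psi=A$ with $R=0$, and use units $k=1$. Define $C=\langle|\varphi_k|^2\rangle$, $S=\langle\varphi_k\varphi_{-k}\rangle$, $Y=\langle|n_k|^2\rangle$ and $Z=\langle\varphi_k\bar n_k\rangle$. Stationarity requires

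$$\begin{gathered}(\lambda+2A^2{\rm Re}\,U)C=\lambda-A^2{\rm Re}(U\bar S)-A\,{\rm Re}(G\bar Z),\\ (\Gamma+2UA^2)S=-UA^2C-GAZ,\qquad DY=D-2A\,{\rm Re}(KZ),\\ (\Sigma+2UA^2)Z=-UA^2\bar Z-A(GY+\bar KC+KS).\end{gathered}$$

Through order $A^2$, the solution is

$$Z=-A\zeta,\quad C=1-\frac{A^2W}{\lambda},\quad S=-\frac{A^2(U-G\zeta)}{\Gamma},\quad Y=1+\frac{2A^2{\rm Re}(K\zeta)}{D}.$$

The last stationarity equation then gives $Z$ through order $A^3$. The $A^2$ coefficient of $U(2C+S)+GZ/A$, minus $h\zeta U$, is $F_U$.

*Functions $F_D$ and $F_K$.* Take $M=M_pe^{ipx}$ and $\Psi=A+\Psi_pe^{ipx}$. The average $\rho=\langle\varphi_{k+p}\bar\varphi_k\rangle$ satisfies

$$[\Gamma(k+p)^2+\bar\Gamma k^2]\rho=-M_p\Big[\frac G{k^2}+\frac{\bar G}{(k+p)^2}\Big]-A\Psi_p\Big[\frac{2U}{k^2}+\frac{2\bar U}{(k+p)^2}+G\bar X(k,0)+\bar GX(k,p)\Big].$$

Insert this into $J=i\int_k[(K-\bar K)k+Kp]\rho$. To first order in $p$, the coefficient of $k^{-4}$ is $ip\,(F_DM_p+F_KA\Psi_p)$.

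*Functions $\theta$ and $\eta$.* The fluctuating force $-Gn\varphi$ and the fluctuating current $-2\,{\rm Im}K\int_kk|\varphi_k|^2$ add to the noises. Their time-integrated correlators contribute $|G|^2{\rm Re}\,\Sigma^{-1}$ to the flow of $N$ and $({\rm Im}K)^2/2\lambda$ to the flow of $\chi D$. Normalizing $\partial_t\Psi$ contributes a further $-2\lambda\,{\rm Re}(h\zeta)$ to the flow of $N$. The logarithmic growth rates of $N/\lambda$ and $\chi$ are then $\theta$ and $\eta$, and (4) gives (6).
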